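\documentclass[a4paper,reqno,11pt,oneside]{amsart}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amssymb,amsmath,amsthm,mathtools}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}^{N-1}}
\newcommand{\haus}{\mathcal{H}^{N-1}}
\DeclareMathOperator{\dv}{div}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Symmetry breaking for the first eigenvalue in cones]{A short proof of symmetry breaking for the first eigenvalue of the Laplacian in cones}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Afonso recently proved that, in certain non-convex cones, the first mixed Dirichlet--Neumann eigenvalue is minimized under a volume constraint by a bounded non-radial domain, whose eigenfunction solves an overdetermined problem. We give a short proof. One explicit family of test functions replaces the shape derivatives of the eigenvalue. Both the existence and the boundedness of a minimizer follow from scaling and the IMS localization formula, without concentration-compactness or shape subsolutions. The argument also covers cones with the same solid angle as a half-space.
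\end{abstract}

\maketitle

\section{Introduction}

Fix $N\ge3$ and a smooth domain $D$ of the unit sphere $\Sph$, and consider the cone
\[
\Sigma\coloneqq\{rq \ :\ r>0,\ q\in D\}
\]
with vertex at the origin $O$. The boundary of a domain $\Omega\subset\Sigma$ has a free part and a lateral part,
\[
\Gamma_0\coloneqq\partial\Omega\cap\Sigma,\qquad
\Gamma\coloneqq\partial\Omega\setminus\overline{\Gamma_0}\subset\partial\Sigma .
\]
Let $\lambda_1(\Omega)$ be the first eigenvalue of $-\Delta$ with Dirichlet condition on $\Gamma_0$ and Neumann condition on $\Gamma$. We look for domains with $\haus(\Gamma)>0$ that carry a positive solution of
\begin{equation}\label{eq:over}
\left\{
\begin{array}{rcll}
-\Delta u&=&\lambda_1(\Omega)u&\text{ in }\Omega,\\
u&=&0&\text{ on }\Gamma_0,\\
\partial_\nu u&=&0&\text{ on }\Gamma\setminus\{O\},\\
\partial_\nu u&=&\text{constant}&\text{ on }\Gamma_0 .
\end{array}
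\right.
\end{equation}

In the whole space, balls are the only smooth bounded solutions \cite{Serrin}, and they minimize $\lambda_1$ at fixed volume. In a cone, the sector $\Omega_D\coloneqq\Sigma\cap B_1$ always solves \eqref{eq:over}. It is a minimizer when $\Sigma$ is convex, thanks to the isoperimetric inequality of Lions and Pacella \cite{LP}. Without convexity, symmetry may fail. Let $\mu_1$ be the first non-zero Neumann eigenvalue of the Laplace--Beltrami operator on $D$, let $\Sph_+$ be a hemisphere, and suppose that
\[
\haus(D)<\haus(\Sph_+),\qquad \mu_1<N-1 .
\]
Under these conditions Iacopetti, Pacella and Weth \cite{IPW} found non-radial minimizers for the torsional energy and the relative perimeter. Afonso \cite[Theorem 6.4]{Afonso} then showed that $\lambda_1$ has a bounded, open, connected, non-radial minimizer, whose free boundary is analytic almost everywhere and whose eigenfunction solves \eqref{eq:over}.

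Our purpose is to give a simpler proof of Afonso's theorem. We keep the general plan of \cite{IPW,Afonso}: beat the sector, compare with a half-space at infinity, and study a minimizer. However, we minimize over functions instead of sets, and the steps become the following.

\begin{enumerate}[label=\roman*)]
\item Proposition \ref{prop:sector} shows that $\Omega_D$ is not a minimizer. We shift its radial eigenfunction along each ray and expand an explicit integral. No eigenvalue or eigenfunction is differentiated with respect to the domain.

\item Theorem \ref{thm:exist} gives a minimizer. A single partition of unity shows that minimizing sequences lose no mass at infinity. It replaces the separate analyses of vanishing, dichotomy and escaping centres in \cite{Afonso}.

\item Proposition \ref{prop:bounded} proves boundedness by a partition of unity with two elements. It replaces the theory of shape subsolutions \cite{Bucur}, and uses neither torsion functions nor $\gamma$-convergence.

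\item Propositions \ref{prop:cont} and \ref{prop:reg} check that the minimizer satisfies the hypotheses of known local regularity theorems. As in \cite{Afonso}, the regularity of $\Gamma_0$ rests on the theory initiated by Alt and Caffarelli \cite{AC}. There the proofs of \cite{BL} are adapted to the cone, whereas here published statements apply as they stand.

\item Theorem \ref{thm:main} is the main result. It excludes radial symmetry about any point, and it allows $\haus(D)=\haus(\Sph_+)$.
\end{enumerate}

The tools are known. The use of scaling to remove the volume constraint appears in \cite{Bucur,Afonso}, and the flattening of the cone at infinity in \cite{IPW,Afonso}. Our compactness argument is modelled on the use of the IMS formula for Schr\"odinger operators \cite[Chapter 3]{CFKS}. That formula is also combined with the Faber--Krahn inequality in proofs of Pleijel-type theorems; see, e.g., \cite{FH}. The iteration in iii) is that of De Giorgi and Stampacchia. Optimal eigenfunctions have been treated as almost minimizers of the Alt--Caffarelli functional before, for instance in \cite{MTV}.

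Section \ref{sec:prelim} sets up the problem and states the results we quote. Sections \ref{sec:sector} and \ref{sec:exist} contain steps i) and ii), Section \ref{sec:qual} contains iii) and iv), and Section \ref{sec:over} completes the proof.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}
Integrals with no indicated domain are over $\Sigma$. We write $B_R$ for the ball of radius $R$ centred at $O$, and $C$ for constants that may change from line to line. Since $D$ is a union of spherical caps of a fixed radius, $\Sigma$ satisfies the cone condition. Hence $H^1(\Sigma)$ embeds compactly in $L^2(\Sigma\cap B_R)$ for every $R$.

Each point of $\overline\Sigma$ has arbitrarily small neighbourhoods whose intersection with $\Sigma$ is connected. In particular, a domain $\Omega\subset\Sigma$ coincides with $\Sigma$ near every point of $\Gamma$.

We call $\Omega$ \emph{radial} if it is a component of the intersection of $\Sigma$ with a ball or a spherical shell, with any centre. A function on $\Omega$ is \emph{radial} if it depends only on $|x-x_0|$ for some $x_0\in\R^N$.

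\subsection{The minimization problem}
For an open or quasi-open set $\omega\subset\Sigma$, the number $\lambda_1(\omega)$ is the infimum of $\int|\nabla v|^2/\int v^2$ over the non-zero $v\in H^1(\Sigma)$ vanishing quasi-everywhere on $\Sigma\setminus\omega$. Put
\[
m\coloneqq|\Omega_D|=\haus(D)/N,\qquad V(v)\coloneqq|\{v\ne0\}|,
\]
and
\begin{equation}\label{eq:min}
\lambda\coloneqq\inf\Big\{\int|\nabla v|^2\ :\ v\in H^1(\Sigma),\ \int v^2=1,\ V(v)\le m\Big\}.
\end{equation}
Then $\lambda_1(\omega)\ge\lambda$ whenever $|\omega|\le m$. We also set
\[
Q(v)\coloneqq\int\big(|\nabla v|^2-\lambda v^2\big),\qquad \Lambda\coloneqq\frac{2\lambda}{Nm},
\]
so that $Q(v)\ge0$ if $V(v)\le m$. The next lemma is used throughout.

\begin{lemma}
Let $v\in H^1(\Sigma)$. If $0<V(v)<\infty$, then
\begin{equation}\label{eq:scale}
Q(v)\ \ge\ \lambda\Big[\Big(\frac m{V(v)}\Big)^{2/N}-1\Big]\int v^2\ \ge\ \Lambda\big(m-V(v)\big)\int v^2 .
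\end{equation}
If $(\chi_k)$ is a locally finite family of Lipschitz functions with $\sum_k\chi_k^2=1$ and $\sum_k|\nabla\chi_k|^2$ bounded, then the IMS formula holds:
\begin{equation}\label{eq:ims}
\sum_kQ(\chi_kv)=Q(v)+\int v^2\sum_k|\nabla\chi_k|^2 .
\end{equation}
\end{lemma}

\begin{proof}
If $t^N=V(v)/m$, the function $v(tx)$ is non-zero on a set of measure $m$, and its Rayleigh quotient is $t^2$ times that of $v$. This gives the first inequality. The second is the convexity of $s\mapsto s^{-2/N}$. For \eqref{eq:ims}, expand $|\nabla(\chi_kv)|^2$ and use $\sum_k\chi_k\nabla\chi_k=0$.
\end{proof}

\subsection{Results from the literature}
Let $\lambda_B$ be the first Dirichlet eigenvalue of $B_1$. We use the Faber--Krahn inequality in the form
\begin{equation}\label{eq:FK}
\int_{\R^N}|\nabla w|^2\ge\lambda_B\int_{\R^N}w^2\qquad\text{if }w\in H^1(\R^N)\text{ and }|\{w\neq0\}|\le|B_1| ,
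\end{equation}
and we recall that $H^1(\R^N\setminus\{O\})=H^1(\R^N)$. Apart from linear elliptic theory, we need three local regularity theorems. In each of them $B$ is a ball of $\R^N$.

\begin{theorem}[{Giaquinta--Giusti \cite{GG}; see also \cite[Chapter 7]{Giusti}}]\label{thm:GG}
Let $w\in H^1(B)$ and $K\geq1$. Suppose that
\[
\int_T\big(|\nabla w|^2+w^2+1\big)\le K\int_T\big(|\nabla(w+\phi)|^2+(w+\phi)^2+1\big)
\]
for every $\phi\in H^1(B)$ with compact support $T\subset B$. Then $w$ is continuous in $B$.
\end{theorem}

For a measurable set $Z$, define
\[
J(v,Z)\coloneqq\int_Z|\nabla v|^2+\Lambda\,|\{v>0\}\cap Z| .
\]
The next theorem is due to David, Engelstein and Toro \cite{DET}. We quote it from De Silva and Savin, whose normalization $\Lambda=1$ is reached by dividing $w$ by $\sqrt\Lambda$.

\begin{theorem}[{\cite[Theorems 1.1 and 1.2]{DS}}]\label{thm:DS}
Let $\Lambda,\kappa>0$ and $0\le w\in H^1(B)$. Suppose that $J(w,B')\le(1+\kappa r)J(v,B')$ for every ball $B'\Subset B$ of radius $r$ and every $v\in w+H^1_0(B')$. Then $w$ is locally Lipschitz and, for some $\alpha>0$, the set $\partial\{w>0\}\cap B$ is a $C^{1,\alpha}$ hypersurface outside a relatively closed $\haus$-null set.
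\end{theorem}

\begin{theorem}[{Kinderlehrer--Nirenberg \cite{KN}}]\label{thm:KN}
Let $\omega$ be an open set lying, in $B$, on one side of the $C^1$ hypersurface $\partial\omega\cap B$. Suppose that $w\in C^2(\overline\omega\cap B)$ satisfies $-\Delta w=\lambda w$ in $\omega\cap B$, and that $w=0$ and $|\nabla w|$ is a positive constant on $\partial\omega\cap B$. Then $\partial\omega\cap B$ is real-analytic.
\end{theorem}

\section{Instability of the spherical sector}\label{sec:sector}

If $f(|x|)$ solves $-\Delta w=\ell w$, then
\begin{equation}\label{eq:ode}
(s^{N-1}f')'=-\ell s^{N-1}f,\qquad\text{and hence}\qquad
(f'^2+\ell f^2)'=-\frac{2(N-1)}{s}f'^2 .
\end{equation}

\begin{prop}\label{prop:sector}
If $\mu_1<N-1$, then $\lambda<\lambda_B$.
\end{prop}

\begin{proof}
Let $U(|x|)$ be the first Dirichlet eigenfunction of $B_1$, normalized by $U'(1)=-1$. We regard $U$ as a smooth even function on $[-1,1]$, and set
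\[
g\coloneqq U'^2-\lambda_BU^2,\qquad e\coloneqq U'^2+\lambda_BU^2,\qquad I\coloneqq\int_0^1U'^2s^{N-3}\,ds>0 .
\]
Then $\int_0^1gs^{N-1}ds=0$ and $e(1)=1$. By \eqref{eq:ode},
\[
(s^{N-2}e)'=-s^{N-3}\big[(N-2)g+2U'^2\big],\qquad
(s^Ne)'=s^{N-1}\big[2\lambda_BU^2-(N-2)g\big].
\]
Integrating over $(0,1)$, we get
\begin{equation}\label{eq:ident}
(N-2)\int_0^1gs^{N-3}\,ds=-1-2I,\qquad 2\lambda_B\int_0^1U^2s^{N-1}\,ds=1 .
\end{equation}

Let $\psi\in C^\infty(\overline D)$ be a Neumann eigenfunction with $\int_D\psi=0$, $\int_D\psi^2=1$ and $\int_D|\nabla\psi|^2=\mu_1$. For small $t\geq0$ define
\[
v_t(rq)\coloneqq U\big(r-t\psi(q)\big)\quad\text{if }r<1+t\psi(q),\qquad v_t(rq)\coloneqq0\quad\text{otherwise}.
\]
Since $|\nabla v_t|\le C/r$ and $N\ge3$, we have $v_t\in H^1(\Sigma)$.

The function $v_0$ shows that $\lambda\le\lambda_B$. Suppose that $\lambda=\lambda_B$. The substitution $s=r-t\psi$ gives
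\[
Q(v_t)=\int_D\int_{-t\psi}^1\Big[g(s)(s+t\psi)^{N-1}+t^2|\nabla\psi|^2U'(s)^2(s+t\psi)^{N-3}\Big]ds\,d\haus .
\]
Replacing the lower limit by $0$ costs $O(t^N)$. Expanding in $t$ and using \eqref{eq:ident}, we find
\begin{align*}
Q(v_t)&=t^2\Big[\frac{(N-1)(N-2)}2\int_0^1gs^{N-3}\,ds+\mu_1I\Big]+O(t^3)\\
&=t^2\Big[\big(\mu_1-(N-1)\big)I-\frac{N-1}2\Big]+O(t^3).
\end{align*}
On the other hand, $\Lambda\int v_t^2\to\Lambda\int v_0^2=1$ as $t\to0$ by \eqref{eq:ident}, and
\[
m-V(v_t)=\frac1N\int_D\big[1-(1+t\psi)^N\big]\,d\haus=-\frac{N-1}2t^2+O(t^3).
\]
Thus \eqref{eq:scale} forces $\mu_1\ge N-1$, contrary to the hypothesis.
\end{proof}

\section{Existence of a minimizer}\label{sec:exist}

From here until Theorem \ref{thm:main}, our only assumptions are
\begin{equation}\label{eq:H}
\haus(D)\le\haus(\Sph_+)\qquad\text{and}\qquad\lambda<\lambda_B .
\end{equation}
The first one says that $2m\le|B_1|$.

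\begin{lemma}\label{lem:gap}
There are $\delta,\rho>0$ such that $Q(v)\ge\delta\int v^2$ whenever $v\in H^1(\Sigma)$ has $V(v)\le m$ and vanishes outside $B_{\rho|y|}(y)$ for some $y\in\Sigma$.
\end{lemma}

\begin{proof}
Choose $\varepsilon>0$ with $\delta\coloneqq(1+\varepsilon)^{-2}\lambda_B-\lambda>0$. Near each $q\in\overline D$, the cone coincides in suitable orthonormal coordinates with a set $E=\{x_N>\gamma(x')\}$, where $\gamma:\R^{N-1}\to\R$ is $\varepsilon$-Lipschitz. (For $q\in D$, take a half-space containing $q$.) By compactness, there is $\rho>0$ such that $\Sigma$ has this form in every ball $B_{2\rho}(q)$ with $q\in\overline D$. By dilation, it has this form in $B_{2\rho|y|}(y)$.

Extend $v$ by zero from that ball to $E$, and put $w(x)\coloneqq v(x',|x_N|+\gamma(x'))$. Shears preserve volume, so $w\in H^1(\R^N)$ satisfies
\[
|\{w\ne0\}|\le2m\le|B_1|,\qquad\int_{\R^N}w^2=2\int v^2,\qquad\int_{\R^N}|\nabla w|^2\le2(1+\varepsilon)^2\int|\nabla v|^2 .
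\]
Now apply \eqref{eq:FK}.
\end{proof}

\begin{theorem}\label{thm:exist}
The infimum \eqref{eq:min} is attained by some $u\ge0$. Moreover, $\lambda>0$ and $V(u)=m$.
\end{theorem}

\begin{proof}
Take a minimizing sequence $u_n\ge0$, so that $Q(u_n)\to0$. Along a subsequence, $u_n\to u$ weakly in $H^1(\Sigma)$, almost everywhere, and in $L^2(\Sigma\cap B_R)$ for all $R$. Then $\int|\nabla u|^2\le\lambda$, $\int u^2\le1$ and, by Fatou's lemma, $V(u)\le m$.

Let $c(s)=\cos(\pi s/2)$ for $|s|\le1$ and $c(s)=0$ otherwise. Given $L>0$, the functions $\chi_k(x)=\prod_{i=1}^Nc(x_i/L-k_i)$, $k\in\mathbb Z^N$, satisfy $\sum_k\chi_k^2=1$ and $\sum_k|\nabla\chi_k|^2\le CL^{-2}$. Put $R=2L\sqrt N/\rho$. If $\chi_k$ is non-zero at some point of $\Sigma\setminus B_R$, then Lemma \ref{lem:gap} applies to $\chi_ku_n$. For the other indices we still have $Q(\chi_ku_n)\ge0$. Hence \eqref{eq:ims} gives
\[
\delta\int_{\Sigma\setminus B_R}u_n^2\le\sum_kQ(\chi_ku_n)\le Q(u_n)+CL^{-2}.
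\]
Letting $n\to\infty$, we obtain $\int u^2\ge1-C\delta^{-1}L^{-2}$ for every $L$. So $\int u^2=1$, and $u$ is a minimizer. It is not constant, so $\lambda>0$. Finally, $Q(u)=0$ and \eqref{eq:scale} give $V(u)=m$.
\end{proof}

\section{Properties of minimizers}\label{sec:qual}

Let $u\ge0$ be any minimizer of \eqref{eq:min}, and let $\Omega\coloneqq\{x\in\Sigma:u(x)>0\}$. The form $Q$ is non-negative on the linear space of functions vanishing a.e.\ outside $\Omega$, and $Q(u)=0$. Therefore
\begin{equation}\label{eq:EL}
\int\nabla u\cdot\nabla v=\lambda\int uv\qquad\text{for all }v\in H^1(\Sigma)\text{ vanishing a.e.\ outside }\Omega .
\end{equation}

\subsection{Boundedness}

\begin{prop}\label{prop:bounded}
The function $u$ vanishes a.e.\ outside some ball.
\end{prop}

\begin{proof}
The functions $a(R)\coloneqq\int_{\Sigma\setminus B_R}u^2$ and $b(R)\coloneqq|\Omega\setminus B_R|$ are non-increasing and tend to $0$. Suppose that they never vanish. Let $R$ be so large that $a(R)\le1/2$ and $b(R)\le m/2$. For $h>0$ set
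\[
\theta(x)\coloneqq\frac\pi2\min\Big\{1,\frac{(|x|-R)^+}{h}\Big\}.
\]
Since $Q(u)=0$, formula \eqref{eq:ims} gives
\[
Q(u\cos\theta)+Q(u\sin\theta)=\int u^2|\nabla\theta|^2\le Ch^{-2}a(R).
\]
We have $V(u\cos\theta)=m-b(R+h)$ and $V(u\sin\theta)=b(R)$. The two bounds in \eqref{eq:scale} therefore yield
\[
Q(u\cos\theta)\ge\frac\Lambda2\,b(R+h),\qquad Q(u\sin\theta)\ge C^{-1}b(R)^{-2/N}a(R+h).
\]
Consequently, with $C$ independent of $R$ and $h$,
\[
b(R+h)\le Ch^{-2}a(R),\qquad a(R+h)\le Ch^{-2}b(R)^{2/N}a(R).
\]
Use the second inequality with $R+h$ in place of $R$, and then the first:
\[
a(R+2h)\le Ch^{-2-4/N}a(R)^{1+2/N}.
\]
Thus $a_k\coloneqq a(R+1-2^{-k})$ satisfies $a_{k+1}\le C_016^ka_k^{1+2/N}$, with $C_0$ independent of $R$ and $k$. Choose $R$ so large that $C_0a_0^{2/N}\le4^{-N}$. By induction $a_k\le4^{-Nk}a_0$ for all $k$. Hence $a(R+1)=0$, a contradiction.
\end{proof}

\subsection{Continuity and topological properties}

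We first put \eqref{eq:scale} in a local form.

\begin{lemma}\label{lem:pen}
There is $C>0$ such that, if $v\in H^1(\Sigma)$ equals $u$ outside a bounded measurable set $Z\subset\Sigma$, then
\[
J(u,Z)\le J(v,Z)+C\int_Zu\,|u-v| .
\]
\end{lemma}

\begin{proof}
Replacing $v$ by $v^+$, we may assume that $v\ge0$. Let $J_0\coloneqq J(u,\Sigma)=\lambda+\Lambda m$ and $M\coloneqq\int v^2$. By \eqref{eq:scale},
\[
\int|\nabla v|^2\ge\big(J_0-\Lambda V(v)\big)^+M,\qquad\text{and so}\qquad J(v,\Sigma)\ge J_0\min\{1,M\}.
\]
Hence $J(u,Z)-J(v,Z)\le J_0(1-M)^+$. To conclude, note that $1-M=\int_Z(u^2-v^2)\le2\int_Zu|u-v|$.
\end{proof}

\begin{prop}\label{prop:cont}
The function $u$ has a representative that is continuous on $\overline\Sigma\setminus\{O\}$.
\end{prop}

\begin{proof}
Near a point of $\partial\Sigma\setminus\{O\}$, take a smooth chart $\Phi$, centred at that point, in which $\Sigma$ becomes $\{y_N>0\}$. Put $w(y)\coloneqq u(\Phi(y',|y_N|))$ on a small ball $B_r$. Let $\phi\in H^1(B_r)$ have compact support $T$. The restriction of $w+\phi$ to either half of $B_r$ defines a competitor in Lemma \ref{lem:pen}. Adding the two resulting inequalities, we get
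\[
\int_T|\nabla w|^2\le C\int_T\big(|\nabla(w+\phi)|^2+1+|w\phi|\big),
\]
with $C$ independent of $\phi$ and of small $r$. Since $|w|\le|w+\phi|+|\phi|$, it follows that
\[
\int_T\big(|\nabla w|^2+w^2+1\big)\le C\int_T\big(|\nabla(w+\phi)|^2+(w+\phi)^2+1\big)+C\int_T\phi^2 .
\]
By Poincar\'e's inequality, $\int_T\phi^2\le Cr^2\int_T(|\nabla w|^2+|\nabla(w+\phi)|^2)$. For small $r$ the last term is therefore absorbed, and Theorem \ref{thm:GG} applies. Near a point of $\Sigma$, argue in the same way with $w=u$ and no reflection.
\end{proof}

We use this representative from now on.

\begin{prop}\label{prop:top}
The set $\Omega$ is a bounded domain with $|\Omega|=m$, $\lambda_1(\Omega)=\lambda$ and $\haus(\Gamma)>0$. The function $u$ is smooth on $(\Omega\cup\Gamma)\setminus\{O\}$ and satisfies the first three equations of \eqref{eq:over}.
\end{prop}

\begin{proof}
We already know that $\Omega$ is open and bounded, with measure $m$, and that $u=0$ on $\Sigma\setminus\Omega\supset\Gamma_0$. In particular $u$ is admissible for $\lambda_1(\Omega)$, so $\lambda_1(\Omega)=\lambda$. Smoothness, the equation and the Neumann condition follow from \eqref{eq:EL} and linear regularity theory, because $\Omega$ coincides with $\Sigma$ near each point of $\Gamma$.

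Let $\omega$ be a component of $\Omega$. For $\varepsilon>0$, the function $(u-\varepsilon)^+\mathbf 1_\omega$ agrees locally in $\Sigma$ with $(u-\varepsilon)^+$ or with $0$. Letting $\varepsilon\to0$, we see that $u\mathbf 1_\omega\in H^1(\Sigma)$. Then $Q(u\mathbf 1_\omega)=0$ by \eqref{eq:EL}, and $|\omega|=m$ by \eqref{eq:scale}. Thus $\omega=\Omega$.

If $u$ vanished on $\partial\Sigma\setminus\{O\}$, its extension by zero would lie in $H^1(\R^N)$, and \eqref{eq:FK} would give $\lambda\ge\lambda_B$. So $u>0$ on a non-empty relatively open subset of $\partial\Sigma\setminus\{O\}$. This subset is contained in $\Gamma$.
\end{proof}

\subsection{The free boundary}

\begin{prop}\label{prop:reg}
There is a non-empty relatively open set $\Gamma_0^*\subset\Gamma_0$ with $\haus(\Gamma_0\setminus\Gamma_0^*)=0$ such that, near each point of $\Gamma_0^*$, the set $\Gamma_0$ is a $C^{1,\alpha}$ hypersurface with $\Omega$ on one side of it.
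\end{prop}

\begin{proof}
Fix a ball $B\Subset\Sigma$, on which $u$ is bounded by continuity. Let $B'\Subset B$ have radius $r$, and let $v\in u+H_0^1(B')$ satisfy $J(v,B')\le J(u,B')$. Then
\[
\int_{B'}u^2\le C|\Omega\cap B'|\le CJ(u,B'),\qquad
\int_{B'}(u-v)^2\le Cr^2\int_{B'}|\nabla(u-v)|^2\le Cr^2J(u,B').
\]
Lemma \ref{lem:pen} and the Cauchy--Schwarz inequality give $J(u,B')\le J(v,B')+CrJ(u,B')$. After shrinking $B$, we get $J(u,B')\le(1+2Cr)J(v,B')$. This inequality is trivial when $J(v,B')>J(u,B')$, so Theorem \ref{thm:DS} applies.

Let $\Gamma_0^*$ be the set of points near which $\Gamma_0$ is a $C^{1,\alpha}$ hypersurface. It has full measure in $\Gamma_0$. It is non-empty because $\Gamma_0$ disconnects $\Sigma$, which a relatively closed $\haus$-null set cannot do. If $\Omega$ lay on both sides of $\Gamma_0$ near $p\in\Gamma_0^*$, then \eqref{eq:EL} would give $-\Delta u=\lambda u\geq0$ in a whole ball around $p$. As $u(p)=0$, this contradicts the strong maximum principle.
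\end{proof}

\section{Non-radial solutions of the overdetermined problem}\label{sec:over}

The last condition in \eqref{eq:over} comes from the usual inner variation, as in \cite{AC,BL}.

\begin{prop}\label{prop:bern}
We have $\partial_\nu u=-\sqrt\Lambda$ on $\Gamma_0^*$, and $\Gamma_0^*$ is real-analytic.
\end{prop}

\begin{proof}
By Schauder theory, $u$ is $C^{1,\alpha}$ up to $\Gamma_0^*$. Let $X$ be a smooth vector field supported in a small ball centred on $\Gamma_0^*$, and let $u_t\coloneqq u\circ(\mathrm{id}+tX)^{-1}$. By \eqref{eq:scale}, the function $t\mapsto Q(u_t)+\Lambda(V(u_t)-m)\int u_t^2$ is non-negative, and it vanishes at $t=0$. Changing variables and differentiating, we obtain
\[
0=\int_\Omega\Big[\big(|\nabla u|^2-\lambda u^2+\Lambda\big)\dv X-2\nabla u\cdot DX\,\nabla u\Big]
=\int_{\Gamma_0^*}\big(\Lambda-|\nabla u|^2\big)X\cdot\nu\,d\haus .
\]
Indeed, the first integrand is the divergence of $(|\nabla u|^2-\lambda u^2+\Lambda)X-2(X\cdot\nabla u)\nabla u$. Since $X$ is arbitrary and $u\geq0$, we get $\partial_\nu u=-\sqrt\Lambda$.

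To apply Theorem \ref{thm:KN} we need $u$ to be $C^2$ up to $\Gamma_0^*$, and we recall the standard argument. Choose coordinates with $\partial_Nu>0$ near the given point, and write the inverse of the map $y=(x',u(x))$ as $x_N=w(y)$. Then $w$ is $C^{1,\alpha}$ on a closed half-ball, smooth inside, and
\[
\dv DF(\nabla w)=2\lambda y_N\quad\text{for }y_N>0,\qquad DF(\nabla w)\cdot e_N=-\Lambda\quad\text{for }y_N=0 .
\]
Here $F(\xi)=(1+|\xi'|^2)/\xi_N$, whose Hessian is positive definite on $\{\xi_N>0\}$. The tangential difference quotients of $w$ are bounded and solve homogeneous conormal problems with uniformly elliptic, uniformly $C^{0,\alpha}$ coefficients. By the Schauder estimates they are bounded in $C^{1,\alpha}$ on a smaller half-ball. So $\partial_iw\in C^{1,\alpha}$ for $i<N$, and the equation gives $\partial_{NN}w\in C^{0,\alpha}$. Thus $w$ and $u$ are $C^{2,\alpha}$ up to the boundary.
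\end{proof}

\begin{prop}\label{prop:nonrad}
Neither $u|_\Omega$ nor $\Omega$ is radial.
\end{prop}

\begin{proof}
Suppose that $u=f(r)$ in $\Omega\setminus\{x_0\}$, where $r=|x-x_0|$. Let $r_1$ and $r_2$ be the infimum and supremum of $r$ on $\Omega$, and let $A\coloneqq\{r_1<r<r_2\}\supset\Omega\setminus\{x_0\}$. On $(r_1,r_2)$ the function $f$ is positive and solves \eqref{eq:ode} with $\ell=\lambda$, so $f'$ has at most one zero there. We extend $f$ to $(0,\infty)$ as a solution. We shall use twice that every sphere meets $\partial\Sigma$ in an $\haus$-null set, since it meets each ray from $O$ at most twice.

We first show that $\Omega$ is, up to a null set, a union of segments pointing to $x_0$. As $f>0$ on $(r_1,r_2)$, the set $\Gamma_0$ misses $A$. Hence $W\coloneqq(\partial\Omega\cap A)\setminus\{O\}$ is contained in $\Gamma$ and is open in $\partial\Sigma$. The Neumann condition reads $f'(r)\,(x-x_0)\cdot\nu=0$ on $W$. So the field $x-x_0$ is tangent to $W$ almost everywhere, and by continuity everywhere. The segments $\{x_0+rq:r_1<r<r_2\}$, $q\in\Sph$, are integral curves of this field. Therefore such a segment, if it avoids $O$, either lies in $\partial\Omega$ or misses $\partial\Omega$. It follows that
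\[
\Omega\supset\{x_0+rq\ :\ r_1<r<r_2,\ q\in G\}
\]
for a non-empty open set $G\subset\Sph$, with equality up to one segment and the point $x_0$.

If $r_i>0$, then $x_0+r_iG\subset\partial\Omega$, and almost every point of this set lies in $\Gamma_0^*$. Hence $f(r_i)=0$ and $f'(r_i)^2=\Lambda$. But $f'^2+\lambda f^2$ is strictly decreasing on $(r_1,r_2)$ by \eqref{eq:ode}, so this cannot hold for both $i=1$ and $i=2$. Thus $r_1=0$.

Now $x_0\in\overline\Omega$ and $\Gamma_0\cap A=\emptyset$, so $\Omega$ and $\Sigma$ agree in a punctured neighbourhood of $x_0$. Therefore $\haus(G)$ is the solid angle of $\Sigma$ at $x_0$, which is $\haus(\Sph)$, $\haus(\Sph_+)$ or $\haus(D)$. In each case $\haus(G)\ge\haus(D)$, and $|\Omega|=m$ gives $r_2\le1$. The function $f(|x|)\mathbf 1_{B_{r_2}}$ belongs to $H^1(\R^N)$ and has the same Rayleigh quotient as $u$. By \eqref{eq:FK} we get $\lambda\ge\lambda_B$, contradicting \eqref{eq:H}. So $u|_\Omega$ is not radial.

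If $\Omega$ were radial, an open piece of $\Gamma_0^*$ would lie on a sphere with some centre $x_0$. By Proposition \ref{prop:bern}, there is a solution $f$ of \eqref{eq:ode} with $\ell=\lambda$ such that $z\coloneqq u-f(|x-x_0|)$ has zero Cauchy data on that piece. Extended by zero across it, $z$ is a weak solution of $-\Delta z=\lambda z$ in a small ball. By analyticity, $z$ vanishes in that ball, and then on the connected set $\Omega\setminus\{x_0\}$. We have just excluded this.
\end{proof}

\begin{theorem}\label{thm:main}
Let $N\ge3$, and let $D\subset\Sph$ be a smooth domain with
\[
\haus(D)\le\haus(\Sph_+)\qquad\text{and}\qquad\mu_1<N-1 .
\]
For every prescribed volume there is a bounded domain $\Omega\subset\Sigma$, with positive $L^2$-normalized first eigenfunction $u$, such that:
\begin{enumerate}[label=(\roman*)]
\item $\Omega$ minimizes $\lambda_1$ among the quasi-open subsets of $\Sigma$ of that volume, and $\haus(\Gamma)>0$;
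\item $\Gamma_0$ is the union of a relatively open real-analytic hypersurface $\Gamma_0^*$ and an $\haus$-null set;
\item $u$ satisfies the first three equations of \eqref{eq:over} pointwise, and
\[
\partial_\nu u=-\sqrt{\frac{2\lambda_1(\Omega)}{N|\Omega|}}\qquad\text{on }\Gamma_0^* ;
\]
\item neither $\Omega$ nor $u$ is radial.
\end{enumerate}
\end{theorem}

\begin{proof}
By dilation we may take the volume to be $m$. Proposition \ref{prop:sector} gives \eqref{eq:H}, so Theorem \ref{thm:exist} provides a minimizer $u\geq0$ of \eqref{eq:min}. Let $\Omega=\{x\in\Sigma:u(x)>0\}$. Proposition \ref{prop:top} shows that $\Omega$ is a bounded domain and gives (i) and the first part of (iii). Propositions \ref{prop:reg} and \ref{prop:bern} give (ii) and the rest of (iii). Proposition \ref{prop:nonrad} gives (iv).
\end{proof}

\begin{remark}
Domains $D$ satisfying both hypotheses are constructed in the appendix of \cite{IPW}. It is also shown in \cite{Afonso} that the sector is stable when $\mu_1>N-1$. That separate statement plays no role in Theorem \ref{thm:main}, and we have not reproved it.
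\end{remark}

\begin{thebibliography}{99}

\bibitem{Afonso} D.~G. Afonso, \emph{Non-radial minimizers for the first eigenvalue of the Laplacian in cones and a related overdetermined problem}, arXiv:2609.12879 (2026).

\bibitem{AC} H.~W. Alt and L.~A. Caffarelli, \emph{Existence and regularity for a minimum problem with free boundary}, J. Reine Angew. Math. 325 (1981), 105--144.

\bibitem{BL} T.~Brian\c con and J.~Lamboley, \emph{Regularity of the optimal shape for the first eigenvalue of the Laplacian with volume and inclusion constraints}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 26 (2009), 1149--1163.

\bibitem{Bucur} D.~Bucur, \emph{Minimization of the $k$-th eigenvalue of the Dirichlet Laplacian}, Arch. Ration. Mech. Anal. 206 (2012), 1073--1083.

\bibitem{CFKS} H.~L. Cycon, R.~G. Froese, W.~Kirsch and B.~Simon, \emph{Schr\"odinger Operators, with Application to Quantum Mechanics and Global Geometry}, Springer, 1987.

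\bibitem{DET} G.~David, M.~Engelstein and T.~Toro, \emph{Free boundary regularity for almost-minimizers}, Adv. Math. 350 (2019), 1109--1192.

\bibitem{DS} D.~De Silva and O.~Savin, \emph{Almost minimizers of the one-phase free boundary problem}, Comm. Partial Differential Equations 45 (2020), 913--930; arXiv:1901.02007.

\bibitem{FH} R.~L. Frank and B.~Helffer, \emph{Pleijel's theorem for a class of degenerate elliptic operators}, arXiv:2606.04951 (2026).

\bibitem{GG} M.~Giaquinta and E.~Giusti, \emph{Quasi-minima}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 1 (1984), 79--107.

\bibitem{Giusti} E.~Giusti, \emph{Direct Methods in the Calculus of Variations}, World Scientific, 2003.

\bibitem{IPW} A.~Iacopetti, F.~Pacella and T.~Weth, \emph{Existence of nonradial domains for overdetermined and isoperimetric problems in nonconvex cones}, Arch. Ration. Mech. Anal. 245 (2022), 1005--1058; arXiv:2111.09817.

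\bibitem{KN} D.~Kinderlehrer and L.~Nirenberg, \emph{Regularity in free boundary problems}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) 4 (1977), 373--391.

\bibitem{LP} P.-L. Lions and F.~Pacella, \emph{Isoperimetric inequalities for convex cones}, Proc. Amer. Math. Soc. 109 (1990), 477--485.

\bibitem{MTV} D.~Mazzoleni, S.~Terracini and B.~Velichkov, \emph{Regularity of the optimal sets for some spectral functionals}, Geom. Funct. Anal. 27 (2017), 373--426.

\bibitem{Serrin} J.~Serrin, \emph{A symmetry problem in potential theory}, Arch. Rational Mech. Anal. 43 (1971), 304--318.

\end{thebibliography}

\end{document}
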